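\documentclass[a4paper,12pt]{amsart}
\usepackage[left=1.1in, right=1.1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Polynomial injections on integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question of Friedman and Zagier asks for a polynomial which is injective on $\Q\times\Q$. We solve the corresponding problem for every finitely generated commutative ring. We also construct, effectively, a single polynomial which is injective on large subrings of all number fields of bounded degree.
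\end{abstract}

\maketitle

\section{Introduction}

\noindent
All rings are commutative, unital and nonzero, and ``finitely generated'' means finitely generated as a $\Z$-algebra. A \emph{polynomial injection} over a ring $R$ is a polynomial $f\in R[x,y]$ for which the induced map $R\times R\to R$ is injective.

Friedman asked whether there is a polynomial injection over $\Q$, and Zagier suggested that $x^7+3y^7$ might be one (see \cite{Cor99,Poo10}). Cornelissen \cite{Cor99} related this problem to a generalized $abc$ conjecture and treated function fields. Poonen \cite{Poo10} proved that every number field admits a polynomial injection if the Bombieri--Lang conjecture holds for surfaces. Without any conjecture, Pasten \cite{Pas20} obtained an analogue in which the affine line is replaced by an open subset of an elliptic curve, and the recent preprint \cite{Rank} constructs polynomial maps $\Q^n\to\Q$ with finite fibres. We study the problem for integral points.

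\begin{question}\label{question}
Which finitely generated rings admit a polynomial injection? In particular, does the ring of $S$-integers of every number field admit one?
\end{question}

The following two constructions are well known.

\begin{example}\label{ex:Z}
The polynomial $(x+y)^2+x$ is injective on $\N\times\N$, and $x\mapsto 2x^2+x$ embeds $\Z$ in $\N$. Composing them gives a polynomial injection over $\Z$.
\end{example}

\begin{example}\label{ex:p}
Let $R$ be an infinite finitely generated domain of characteristic $p>0$. Its fraction field is imperfect, so some $t\in R$ is not a $p$-th power in that field. Then $x^p+ty^p$ is a polynomial injection over $R$.
\end{example}

The first example depends on the discrete ordering of $\Z$ and the second on inseparability, so neither applies to a ring such as $\Z[i,1/5]$. For homogeneous polynomials, integrality is of no help: after clearing denominators, a form which is injective over a domain is seen to be injective over its fraction field. We know of no earlier unconditional result covering all rings of $S$-integers. Our first theorem answers Question~\ref{question} completely.

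\begin{theorem}\label{thm:rings}
A finitely generated ring admits a polynomial injection if and only if it is reduced and has no finite field as a direct factor. In particular, every infinite finitely generated domain admits one.
\end{theorem}

The main case is that of a domain of characteristic $0$. There we prove more: up to finitely many exceptions, the same polynomial works for every ring.

\begin{theorem}\label{thm:universal}
For each $n\ge2$ there is an explicit $f\in\Z[x_1,\dots,x_n]$ such that, for every finitely generated domain $R$ of characteristic $0$, the equation $f(P)=f(Q)$ has only finitely many solutions $P,Q\in R^n$ with $P\ne Q$.
\end{theorem}

The exceptions cannot be avoided, since any $f$ takes the same value at two distinct algebraic points, and their coordinates lie in a finitely generated ring. Theorems~\ref{thm:rings} and~\ref{thm:universal} are proved in Section~\ref{sec:fg}. The diophantine input is Roth's theorem for finitely generated fields, due to Vojta \cite{Voj21}. The polynomial $f$ is designed so that the hypersurface $f(P)=f(Q)$ has many branches at infinity. The principle that many such branches constrain integral points goes back to Thue and Siegel; in higher dimension it was developed by Corvaja and Zannier \cite{CZ04}.

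Roth's theorem is ineffective and allows only a fixed finite set of primes in the denominators. For algebraic numbers we can remove both restrictions. The \emph{denominator} of an algebraic number $\alpha$ is the least positive integer $b$ for which $b\alpha$ is an algebraic integer.

\begin{theorem}\label{thm:large}
Let $n\ge2$, $D\ge1$ and $s\ge0$ be integers and let $\varepsilon>0$ be rational. One can effectively compute a set $\cP$ of prime numbers, defined by congruence conditions and of density greater than $1-\varepsilon$, and a polynomial $F\in\Z[x_1,\dots,x_n]$ with the following property. Let $\cA$ be the set of algebraic numbers of degree at most $D$ whose denominator has at most $s$ distinct prime factors outside $\cP$. Then $F$ is injective on $\cA^n$.
\end{theorem}

Thus one polynomial serves for the rings of integers of all number fields of degree at most $D$, even after inverting every prime of $\cP$ and any $s$ further primes. The proof, in Section~\ref{sec:large}, uses Runge's method in the form given to it by Bombieri \cite{Bom83}.

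Our results fall short of producing a polynomial injection over a number field itself. Remark~\ref{rem:field} identifies the missing inequality.

\section{Proofs of Theorems~\ref{thm:rings} and~\ref{thm:universal}}\label{sec:fg}

\noindent
We work with a field $K$ of characteristic $0$ equipped with absolute values $|\cdot|_v$ indexed by a measure space $(M,\mu)$. We assume that the archimedean ones form a set $M_\infty$ of finite measure, and that for each $a\in K^*$ the function $v\mapsto\log|a|_v$ is integrable with integral $0$. Put
\[
h(a_1,\dots,a_k)=\int_M\log\max\{1,|a_1|_v,\dots,|a_k|_v\}\,d\mu(v).
\]
Then $\max_i h(a_i)\le h(a_1,\dots,a_k)\le\sum_i h(a_i)$, and $h(a^d)=d\,h(a)$ for $d\ge1$. The product formula gives $h(a/b)\le h(a,b)$ for $b\ne0$. If $G$ is a polynomial with integer coefficients and total degree at most $e$, the triangle inequality gives
\begin{equation}\label{eq:upper}
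h(G(a_1,\dots,a_k))\le e\,h(a_1,\dots,a_k)+O(1),
\end{equation}
where the constant depends effectively on $G$ and $\mu(M_\infty)$ only. For a point $P=(a_1,\dots,a_n)$ we write $H(P)=\max_i h(a_i)$.

Let $R$ be a subring of $K$. We call a positive integer $d$ \emph{good for $R$, with constant $C$,} if
\begin{equation}\label{eq:good}
h(a^d-b^d)\ge \frac d2\,h(a,b)-C\qquad\text{for all $a,b\in R$ with $a^d\ne b^d$.}
\end{equation}

We now define our polynomials. Fix $n\ge2$ and $m\ge4$, and set
\[
g_1=x_1,\qquad g_k=g_{k-1}^m-x_k^m+x_k\quad(2\le k\le n),
\]
\[
p_0=g_n^2,\qquad p_i=g_n^2+x_i\quad(1\le i\le n).
\]
Each $p_i$ has degree $\delta=2m^{n-1}$. Let $r=2n+2$, and list each $p_i$ twice by putting $q_{2i+1}=q_{2i+2}=p_i$ for $0\le i\le n$. Given positive integers $d_1,\dots,d_r$ such that
\begin{equation}\label{eq:exponents}
d_j>4n\delta\,d_{j-1}\quad\text{and}\quad\gcd(d_{j-1},d_j)=1\qquad(2\le j\le r),
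\end{equation}
we define
\begin{equation}\label{eq:f}
f=q_1^{d_1}+q_2^{d_2}+\dots+q_r^{d_r}\in\Z[x_1,\dots,x_n].
\end{equation}

\begin{proposition}\label{prop:key}
Suppose that $m,d_1,\dots,d_r$ are all good for $R$ with constant $C$. There is a number $C'$, depending effectively and only on $n$, these exponents, $C$ and $\mu(M_\infty)$, such that any distinct $P,Q\in R^n$ with $f(P)=f(Q)$ satisfy $H(P),H(Q)\le C'$.
\end{proposition}

\begin{proof}
All implied constants depend only on the listed data. We first claim that
\begin{equation}\label{eq:proper}
h(a^m-b^m+b)\ge h(a,b)-O(1)\qquad\text{for all }a,b\in R.
\end{equation}
If $a^m\ne b^m$, then \eqref{eq:upper} and \eqref{eq:good} show that the left side is at least $\frac m2h(a,b)-h(b)-O(1)$, which suffices because $m\ge4$. If $a^m=b^m$, then $|a|_v=|b|_v$ for every $v$, so the left side equals $h(b)=h(a,b)$. This proves \eqref{eq:proper}.

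Applying \eqref{eq:proper} successively to $g_2,\dots,g_n$ gives $h(g_n(P))\ge H(P)-O(1)$ for all $P\in R^n$. Therefore
\begin{equation}\label{eq:lower}
h(q_j(P))\ge 2h(g_n(P))-H(P)-O(1)\ge H(P)-O(1)\qquad(1\le j\le r).
\end{equation}

Now let $P\ne Q$ satisfy $f(P)=f(Q)$. Put $H=\max\{H(P),H(Q)\}$ and
\[
u_j=q_j(P)^{d_j}-q_j(Q)^{d_j},
\]
so that $u_1+\dots+u_r=0$. Suppose that every $u_j$ vanishes. Since $d_{2i+1}$ and $d_{2i+2}$ are coprime, we get $p_i(P)=p_i(Q)$ for $0\le i\le n$. But $x_i=p_i-p_0$, so $P=Q$, a contradiction.

Hence there is a largest $j$ with $u_j\ne0$. Necessarily $j\ge2$, and $u_j=-(u_1+\dots+u_{j-1})$. The right side is a fixed integer polynomial of degree at most $\delta d_{j-1}$ in the $2n$ coordinates of $P$ and $Q$. So \eqref{eq:upper} gives
\[
h(u_j)\le 2n\delta\,d_{j-1}H+O(1).
\]
On the other hand, $d_j$ is good and $u_j\ne0$, so \eqref{eq:lower} gives
\[
h(u_j)\ge\frac{d_j}2\,h\bigl(q_j(P),q_j(Q)\bigr)-C\ge\frac{d_j}2H-O(1).
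\]
By \eqref{eq:exponents} we have $d_j/2-2n\delta d_{j-1}\ge1/2$. Thus $H=O(1)$.
\end{proof}

To find good exponents we use the following results. Let $K$ be a finitely generated extension of $\Q$. A big polarization of $K$, which always exists, defines a space $(M,\mu)$ of absolute values as above; see \cite{Mor00,Voj21}. The non-archimedean places carry the counting measure, and each $a\in K$ satisfies $|a|_v\le1$ at all but finitely many of them. Writing $\log^+t=\max\{0,\log t\}$, we have:
\begin{enumerate}
\item[(N)] (Moriwaki \cite{Mor00}.) For each $c$, the set $\{a\in K:h(a)\le c\}$ is finite.
\item[(R)] (Vojta \cite{Voj21}.) Let $S\subseteq M$ have finite measure, let $\alpha_1,\dots,\alpha_k\in K$ be distinct, and let $\eta>0$. Then for all $\xi\in K\setminus\{\alpha_1,\dots,\alpha_k\}$,
\[
\sum_{i=1}^k\int_S\log^+\frac1{|\xi-\alpha_i|_v}\,d\mu(v)\le(2+\eta)h(\xi)+O(1),
\]
with a constant independent of $\xi$.
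\end{enumerate}
For a number field, these are the classical theorems of Northcott and of Roth with several places \cite[Chapters~1 and~6]{BG06}.

\begin{lemma}\label{lem:roth}
Let $K$ be a finitely generated extension of $\Q$ with a big polarization, and let $R\subseteq K$ be a finitely generated subring. If $d\ge5$ and $K$ contains the $d$-th roots of unity, then $d$ is good for $R$ with some constant.
\end{lemma}

\begin{proof}
Fix finitely many generators of $R$. Let $S$ be the union of $M_\infty$ and the finitely many non-archimedean places at which some generator has absolute value greater than $1$. Then $S$ has finite measure, and $|a|_v\le1$ for all $a\in R$ and $v\notin S$.

Let $a,b\in R$ with $a^d\ne b^d$. Inequality \eqref{eq:good} is clear when $b=0$, so assume $b\ne0$ and put $\xi=a/b$. Let $c_v=2$ for $v\in M_\infty$ and $c_v=1$ otherwise. For a root of unity $\zeta$ we have $\max\{1,|\xi|_v\}\le c_v\max\{1,|\xi-\zeta|_v\}$, and hence
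\[
|a-\zeta b|_v\ge c_v^{-1}\max\{|a|_v,|b|_v\}\,\min\{1,|\xi-\zeta|_v\}.
\]
Multiply these inequalities over all $\zeta$ with $\zeta^d=1$. Since $\log^+(xy)\ge\log^+x+\log y$ for $x>0$ and $0<y\le1$, we obtain
\[
\log^+|a^d-b^d|_v\ge d\log\max\{1,|a|_v,|b|_v\}-\sum_{\zeta^d=1}\log^+\frac1{|\xi-\zeta|_v}-d\log c_v.
\]
The first term on the right vanishes outside $S$. Integrating over $S$ and applying (R) with $\eta=1/2$ therefore gives
\[
h(a^d-b^d)\ge d\,h(a,b)-\tfrac52h(\xi)-O(1)\ge\bigl(d-\tfrac52\bigr)h(a,b)-O(1).
\]
As $d\ge5$, this implies \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $m=d_1=5$ and $d_j=4n\delta d_{j-1}+1$ for $2\le j\le r$. These exponents satisfy \eqref{eq:exponents}, and the polynomial $f$ in \eqref{eq:f} depends only on $n$.

Given $R$, adjoin to its fraction field all roots of unity of order dividing $d_1\cdots d_r$, and choose a big polarization of the resulting field $K$. By Lemma~\ref{lem:roth}, all our exponents are good for $R$. By Proposition~\ref{prop:key}, the solutions of $f(P)=f(Q)$ in $R^n$ with $P\ne Q$ have coordinates of bounded height. By (N), there are finitely many of them.
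\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Suppose first that $F$ is a polynomial injection over $R$. If a finite field $k$ were a direct factor of $R$, then $F$ would induce an injection $k\times k\to k$, which is impossible. If $R$ is not reduced, choose $\nu\ne0$ with $\nu^2=0$, and let $\alpha x+\beta y$ be the linear part of $F$. When $\alpha\nu=0$ we have $F(\nu,0)=F(0,0)$. When $\alpha\nu\ne0$ we have $F(\beta\nu,-\alpha\nu)=F(0,0)$. Both contradict injectivity, so the two conditions are necessary.

For the converse we distinguish two cases.

{\it Case 1. $R$ is an infinite domain.} By Example~\ref{ex:p} we may assume that $R$ has characteristic $0$. Let $f$ be given by Theorem~\ref{thm:universal} for $n=2$, and let $E\subseteq R$ be the finite set of coordinates of its exceptional solutions. By Chevalley's theorem, the image of $\operatorname{Spec}R\to\operatorname{Spec}\Z$ contains all but finitely many primes. So $R$ has a prime ideal $\mathfrak q$ of residue characteristic $q>\#E$. Choose $c\in\Z$ which is not congruent modulo $\mathfrak q$ to any element of $E$. The map $x\mapsto qx+c$ is an injection from $R$ into $R\setminus E$. Hence $f(qx+c,qy+c)$ is a polynomial injection over $R$.

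{\it Case 2. $R$ is reduced and has no finite field as a direct factor.} Let $\mathfrak p_1,\dots,\mathfrak p_k$ be the minimal primes of $R$; their intersection is zero. If $R/\mathfrak p_i$ were finite, then $\mathfrak p_i$ would be maximal, hence comaximal with $\bigcap_{j\ne i}\mathfrak p_j$, and $R/\mathfrak p_i$ would be a direct factor of $R$. So each $R/\mathfrak p_i$ is infinite.

By Case~1 there is $F_i\in R[x,y]$ which reduces to a polynomial injection over $R/\mathfrak p_i$. Choose $e_i\in\bigcap_{j\ne i}\mathfrak p_j$ with $e_i\notin\mathfrak p_i$, and put $F=\sum_ie_iF_i$. If $F(P)=F(Q)$, then $e_i(F_i(P)-F_i(Q))\in\mathfrak p_i$, so $P\equiv Q\pmod{\mathfrak p_i}$. This holds for every $i$, and thus $P=Q$.
\end{proof}

\begin{remark}
For a domain of characteristic $0$, the injection just constructed has coefficients in $\Z$ and its degree is independent of the ring. We have not tried to make this degree small.
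\end{remark}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

\noindent
In this section $K$ is a number field. For each place $v$ we let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and we give $v$ the mass $n_v=[K_v:\Q_v]/[K:\Q]$. Then $h$ is the absolute logarithmic Weil height and $\mu(M_\infty)=1$. So the bound in Proposition~\ref{prop:key} does not depend on $K$.

Fix positive integers $\Delta$ and $\sigma$, and let $\varphi$ be Euler's function. For a positive integer $d$, let $\cP_d$ be the set of primes $p\nmid d$ such that
\[
\gcd(p^j-1,d)\le\tfrac12\sqrt d\qquad\text{for all }1\le j\le\Delta.
\]
We shall use exponents for which $\varphi(d)/d$ is small. For these, every irreducible factor of $X^d-Y^d$ over $\Q$ has small degree compared with $d$, and the product formula can take the place of Roth's theorem.

\begin{lemma}\label{lem:runge}
Suppose that $\varphi(d)\le d/(4\sigma)$ and $[K:\Q]\le\Delta$. Let $S$ be a set of at most $\sigma$ places of $K$ containing the archimedean ones, and let $T$ be the union of $S$ and all places above $\cP_d$. Then $d$ is good for the ring
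\[
\{a\in K:|a|_v\le1\text{ for all }v\notin T\},
\]
with a constant depending effectively on $d$ and $\sigma$ only.
\end{lemma}

\begin{proof}
All implied constants depend effectively on $d$ and $\sigma$ only. Write $X^d-Y^d=\prod_{e\mid d}\Phi_e(X,Y)$, where $\Phi_e$ is the cyclotomic form of degree $\varphi(e)$. Let $a,b$ lie in our ring, with $a^d\ne b^d$. Put $N_v=\max\{|a|_v,|b|_v\}$ and
\[
\lambda_{e,v}=\varphi(e)\log N_v-\log|\Phi_e(a,b)|_v\qquad(e\mid d).
\]
We record three properties of these numbers.

First, $\lambda_{e,v}\ge0$ at finite places and $\lambda_{e,v}\ge-O(1)$ at archimedean places. The product formula gives $\sum_vn_v\lambda_{e,v}\le\varphi(e)h(a,b)$. Hence, for any set $U$ of places,
\begin{equation}\label{eq:liouville}
\sum_{v\in U}n_v\lambda_{e,v}\le\varphi(e)h(a,b)+O(1).
\end{equation}

Second, the forms $\Phi_e$ are pairwise coprime. So there are positive integers $\rho$ and $k$, depending only on $d$, such that for any distinct $e,e'\mid d$ both $\rho X^k$ and $\rho Y^k$ lie in the homogeneous ideal $(\Phi_e,\Phi_{e'})$ of $\Z[X,Y]$. Evaluating these identities at $(a,b)$ gives
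\begin{equation}\label{eq:disjoint}
\min\{\lambda_{e,v},\lambda_{e',v}\}\le\gamma_v\qquad(e\ne e'),
\end{equation}
where $\gamma_v=-\log|\rho|_v$ at finite places and $0\le\gamma_v=O(1)$ at archimedean places. In particular $\sum_vn_v\gamma_v=O(1)$.

Third, writing $B=\frac12\sqrt d$, we have
\begin{equation}\label{eq:nonsplit}
\lambda_{e,v}=0\qquad\text{whenever $e>B$ and $v\in T\setminus S$.}
\end{equation}
Indeed, such a place $v$ has residue field of order $p^j$ with $p\in\cP_d$ and $j\le\Delta$. Scaling $(a,b)$ does not change $\lambda_{e,v}$, so we may suppose that $N_v=1$. If $\lambda_{e,v}>0$, then $\Phi_e(a,b)$ reduces to zero. The extreme coefficients of $\Phi_e$ are $\pm1$, so $a$ and $b$ are both units at $v$. As $p\nmid e$, the reduction of $a/b$ has order exactly $e$. Thus $e$ divides $\gcd(p^j-1,d)$, which is at most $B$. This proves \eqref{eq:nonsplit}.

Now put $\Lambda_v=\sum_{e\mid d}\lambda_{e,v}=d\log N_v-\log|a^d-b^d|_v$, and consider $\sum_{v\in T}n_v\Lambda_v$. By \eqref{eq:liouville}, the divisors $e\le B$ contribute at most $B^2h(a,b)+O(1)$. By \eqref{eq:nonsplit}, the divisors $e>B$ contribute only at places in $S$. At each such place, \eqref{eq:disjoint} shows that all but at most one of the $\lambda_{e,v}$ are bounded above by $\gamma_v$. The remaining one contributes at most $\varphi(d)h(a,b)+O(1)$, by \eqref{eq:liouville} and the inequality $\varphi(e)\le\varphi(d)$. Altogether,
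\begin{equation}\label{eq:total}
\sum_{v\in T}n_v\Lambda_v\le\bigl(B^2+\sigma\varphi(d)\bigr)h(a,b)+O(1)\le\frac d2\,h(a,b)+O(1).
\end{equation}

At every place we have
\[
\log^+|a^d-b^d|_v\ge d\log^+N_v-\max\{0,\Lambda_v\}.
\]
Here $\Lambda_v\ge0$ at finite places and $\Lambda_v\ge-\log2$ at archimedean places. Also $\log^+N_v=0$ outside $T$. Summing over $T$ with the weights $n_v$ and using \eqref{eq:total} yields \eqref{eq:good}.
\end{proof}

\begin{lemma}\label{lem:choice}
For any $A\ge1$ and $\eta>0$ there is a squarefree integer $d>1$, all of whose prime factors exceed $A$, such that $\varphi(d)\le d/(4\sigma)$ and $\cP_d$ has density greater than $1-\eta$.
\end{lemma}

\begin{proof}
Let $d$ be squarefree with $\omega$ prime factors. Membership in $\cP_d$ depends only on the class of $p$ modulo $d$. For $e\mid d$ and $1\le j\le\Delta$, the congruence $x^j\equiv1\pmod e$ has at most $\Delta^\omega$ solutions, while $\varphi(e)\ge e/2^\omega$. So the primes satisfying it have density at most $(2\Delta)^\omega/e$. Summing over $j$ and over the divisors $e>\frac12\sqrt d$, we find that the complement of $\cP_d$ has density at most
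\[
\frac{2\Delta\,(4\Delta)^\omega}{\sqrt d}=2\Delta\prod_{\ell\mid d}\frac{4\Delta}{\sqrt\ell},
\]
where $\ell$ runs over primes.

Take $d$ to be the product of the primes in $(A,A']$, and let $A'\to\infty$. The last expression tends to $0$. So does $\varphi(d)/d=\prod_{\ell\mid d}(1-1/\ell)$, since the sum of the reciprocals of the primes diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Set $\Delta=D^{2n}$, $\sigma=\Delta(2ns+1)$ and $\eta=\varepsilon/(r+1)$, where $r=2n+2$. Apply Lemma~\ref{lem:choice} repeatedly to choose first $m\ge4$, then $d_1$, and then each $d_j$ with all prime factors greater than $4n\delta d_{j-1}$. These exponents satisfy \eqref{eq:exponents}. They can be found by a finite search, since the density of $\cP_d$ is a computable rational number. Let $f$ be the polynomial \eqref{eq:f}, and put
\[
\cP=\cP_m\cap\cP_{d_1}\cap\dots\cap\cP_{d_r}.
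\]
This set is defined by congruences and has density greater than $1-\varepsilon$.

Let $P,Q\in\cA^n$ be distinct points with $f(P)=f(Q)$. Let $R$ be the ring generated by their coordinates and let $K$ be its fraction field, so that $[K:\Q]\le\Delta$. At most $2ns$ primes outside $\cP$ divide the denominators of these coordinates. Let $S$ consist of the places above those primes together with the archimedean places. Then $\#S\le\sigma$, and the elements of $R$ are integral at every place which is neither in $S$ nor above $\cP$. By Lemma~\ref{lem:runge}, all our exponents are good for $R$, with a constant independent of $P$ and $Q$. Proposition~\ref{prop:key} now gives an effective $C'\ge0$, also independent of $P$ and $Q$, such that
\begin{equation}\label{eq:bounded}
H(P),H(Q)\le C'.
\end{equation}

We remove these solutions by substituting a high power, a device used by Poonen \cite{Poo10}. By Northcott's theorem there is a computable $h_0>0$ such that each algebraic number of degree at most $D$ has height either $0$ or at least $h_0$. Choose a positive integer $c$ with $\log c>C'+\log2$. Then choose a prime $\ell>D^2+1$ with $\ell h_0>C'+\log c+\log2$, and put $\theta(x)=x^\ell+c$.

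Clearly $\theta(\cA)\subseteq\cA$. The map $\theta$ is injective on $\cA$, because a quotient of two nonzero elements of $\cA$ has degree at most $D^2<\ell-1$ and so is not a primitive $\ell$-th root of unity. Moreover, $h(\theta(x))>C'$ for every $x\in\cA$. Indeed, if $h(x)=0$ then $h(\theta(x))\ge\log c-\log2$, and otherwise $h(\theta(x))\ge\ell h_0-\log c-\log2$.

By \eqref{eq:bounded}, the polynomial $f$ is injective on $\theta(\cA)^n$. Hence $F=f(\theta(x_1),\dots,\theta(x_n))$ is injective on $\cA^n$.
\end{proof}

\begin{remark}\label{rem:field}
Proposition~\ref{prop:key} and the substitution $\theta$ make no use of integrality. So a number field $K$ admits a polynomial injection as soon as infinitely many pairwise coprime exponents are good for $R=K$. In that case \eqref{eq:good} asks for a bound, linear in $h(t)$, on the heights of the $K$-rational points of the twisted Fermat curves $x^d-y^d=t$ with $t\in K^*$. We cannot prove such a bound. The proof of Lemma~\ref{lem:runge} breaks down when the denominators of $x$ and $y$ contain many primes that split completely in $K(e^{2\pi i/d})$.
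\end{remark}

\end{document}
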